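# Local stabilizer codes in three dimensions with a translation-invariant bulk and a power-law energy barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct local stabilizer codes in 3D whose bulk is translation-invariant and free of string logical operators, and whose energy barrier grows as a power of the linear size $L$. The best published lower bound we know for a translation-invariant bulk is logarithmic. Our bulk is a direct sum of fractal codes, placed on a triangular prism with fixed boundary conditions of constant thickness. For every $0\le\kappa<1$ there are infinitely many sizes at which the code encodes $\Theta(L^\kappa)$ qubits, has energy barrier $\Omega(L^{c})$, and has distance $\Omega(L^{1+c})$, where $c=(1-\kappa)/3200$. The same bulk on the 3-torus has barrier $O(\log L)$. The boundary conditions make the system imitate a 4D toric code whose coordinates are four blocks of digits of one spatial coordinate.

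## I. Introduction

A quantum memory resists thermal noise when every way of building a logical operator from local errors passes through a state of high energy. The 4D toric code has such an energy barrier, linear in the system size [2]. Local stabilizer codes in 2D have only a constant barrier, because they have string logical operators [3]. Haah showed that strings can be avoided in 3D, by exhibiting translation-invariant codes, the cubic codes, that have none [1].

The absence of strings gives a barrier $\Omega(\log L)$, and for the cubic code on a torus of size $2^n$ this is tight [4]. The low-energy logical operators are fractals. They are a general feature: every translation-invariant topological stabilizer code in 3D with ground state degeneracy has a point charge that can be isolated at logarithmic energy cost [6]. A logarithmic barrier yields partial self-correction [5], and Xu and Xu recently characterized the two-polynomial codes that have one [7]. Aitchison *et al.* studied boundaries and defects of the cubic code, and found encodings with superlinear distance [8].

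Power-law barriers have so far been proved only by giving up translation invariance throughout the bulk. Welded codes reach $L^{2/3}$ [9], and subdivided codes and layer codes reach $L$ [10–12]. Recent constructions are fully self-correcting [13, 14]. Yan made the coefficients of a qutrit cubic code vary in space, and observed numerically that the fractal operators disappear [15]. Translation-invariant candidates for self-correction were proposed without proof in Ref. [16].

The main result of this paper is that the bulk can remain translation-invariant. We give one translation-invariant CSS code $\mathcal B$ on $\mathbb Z^3$ that is free of string logical operators, and one set of local boundary conditions for it. For each $0\le\kappa<1$ there is an infinite sequence of sizes $L$ at which the finite code has $\Theta(L^3)$ qubits and

$$
k=\Theta(L^{\kappa}),\qquad \Delta=\Omega\big(L^{(1-\kappa)/3200}\big),\qquad d=\Omega\big(L^{1+(1-\kappa)/3200}\big).\tag{1}
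$$

Here $k$ is the number of encoded qubits, $\Delta$ the energy barrier, and $d$ the distance. Thus the code has neither the string logical operators excluded in Ref. [1] nor the low-energy fractal ones that survive there. The boundary layer has constant thickness and is periodic along each face. This restriction matters, since a layer of growing thickness could simply contain one of the codes of Refs. [9–14].

We use three existing ideas. The summands of $\mathcal B$ are Yoshida's fractal codes [17], which are toric codes decorated with cellular automata [18]. We glue them according to the subdivided square complex of Lin, Wills and Hsieh [11, 19]. We bound the barrier by averaging over random fillings, in the manner of Gromov [20]. What is new is a choice of automata and sizes for which a *bounded* number of squares imitates a large 4D toric code, and a digit argument showing that the imitation preserves a power-law barrier.

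We define the codes in Sec. II and exclude strings from the bulk in Sec. III. In Sec. IV we find all logical operators. Sec. V is the central section, where we bound the energy barrier. The distance is bounded in Sec. VI, and Sec. VII discusses what remains open.

We describe CSS codes by chain complexes. Let $\mathbb F=\mathbb F_{16}$, and let

$$
C_3\xrightarrow{\ \partial\ }C_2\xrightarrow{\ \partial\ }C_1,\qquad \partial^2=0,
$$

be a complex of $\mathbb F$-vector spaces with chosen bases. Fix a basis of $\mathbb F$ over $\mathbb F_2$.

- Each basis vector of $C_2$ carries four qubits, so an $X$-type Pauli operator is a vector $e\in C_2$.
- Each basis vector of $C_3$ gives four $X$-type generators, the boundaries of its multiples by the four basis scalars.
- Each basis vector of $C_1$ gives four $Z$-type generators, which measure the bits of the corresponding coordinate of $\partial e$.

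The $X$-type logical operators modulo stabilizers form the homology $H_2$, so $k=4\dim_{\mathbb F}H_2$. The $Z$-type operators are described in the same way by the transposed complex and the trace-dual basis of $\mathbb F$.

The energy of a Pauli operator is the number of generators it violates. Write $|v|$ for the number of nonzero coordinates of $v$. Then $e$ has weight at least $|e|$ and energy at least $|\partial e|$.

The *energy barrier* $\Delta$ is the minimum, over sequences of single-qubit Pauli errors whose product is a nontrivial logical operator, of the largest energy of a partial product. The $X$-part or the $Z$-part of such a sequence is again such a sequence, with no larger energy. We may therefore treat the two types separately.

## II. Codes on a prism

### A. Polynomials and sizes

Choose $\theta\in\mathbb F$ with $\theta^4=\theta+1$, and put $\theta_j=\theta^{j+1}$ for $j=0,1,2,3$. These elements form a basis of $\mathbb F$ over $\mathbb F_2$, and none equals $1$. Define

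$$
s=x+1,\qquad \gamma_j=1+\theta_j s\quad(0\le j\le3),\qquad \gamma_4=x .
$$

The five linear polynomials $\gamma_j$ have distinct roots, and each equals $1$ at $x=1$.

A *color* is a pair $a=(j,\epsilon)$ with $0\le j\le 3$ and $\epsilon\in\{1,2\}$. We write $j(a)=j$ and $\lambda_a=\gamma_j^{\epsilon}$.

The size is specified by integers $r\ge0$ and $m\ge1$:

$$
q_0=256^r,\quad M=2\cdot256^m,\quad q_i=q_0M^i,\quad L=q_4,
$$
$$
\ell=q_0+q_1+q_2+q_3+q_4,\qquad T=2\ell-1 .\tag{2}
$$

Thus $T=\Theta(L)$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $r$ or $m$. Let

$$
\Lambda=\mathbb F[x]/(x^L+1)=\mathbb F[s]/(s^L).
$$

This is a local ring with maximal ideal $(s)$, and $\gamma_j^L=1$ in it. Let $\Gamma$ be the group of units generated by $\gamma_0,\dots,\gamma_4$.

### B. Stabilizer generators

Let $S$ denote a subset of $\{0,1,2,3\}$. There are three kinds of *cells*:

- vertices $[S]$, with $1\le|S|\le3$;
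- edge cells $[S;a,t]$, with $|S|\in\{2,3\}$, $j(a)\in S$ and $0<t<T$;
- square cells $[S;a,t;b,t']=[S;b,t';a,t]$, with $|S|=3$, distinct $j(a),j(b)\in S$, and $0<t,t'<T$.

We call $t$ the coordinate of color $a$. We also allow the values $0$ and $T$, with the following meaning. A coordinate equal to $0$ is omitted. A coordinate of color $a$ equal to $T$ is omitted, and $j(a)$ is deleted from $S$. The cells are then the lattice points of a fixed number of squares of side $T$, glued along their sides.

The *degree* of a cell is $|S|$ minus the number of its odd coordinates. This is consistent with the convention above because $T$ is odd. Let $\mathcal P_i$ be the free $\Lambda$-module on the cells of degree $i=1,2,3$, and define

$$
\begin{aligned}
\partial[S]&=\textstyle\sum_a\lambda_a[S;a,1],\\
\partial[S;a,t]&=D_a[S;a,t]+\textstyle\sum_b\lambda_b[S;a,t;b,1],\\
\partial[S;a,t;b,t']&=(D_a+D_b)[S;a,t;b,t'] .
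\end{aligned}\tag{3}
$$

The sums run over the colors for which the cell exists. The operator $D_a$ gives zero if the coordinate $t$ of color $a$ is odd. If $t$ is even, it gives $\lambda_a$ times the cell with $t+1$, plus the cell with $t-1$.

In words, $\partial$ moves one even coordinate, possibly $0$, by one step. A forward move has weight $\lambda_a$ and a backward move has weight $1$. Two consecutive moves change different coordinates of one square, and can be made in either order with the same total weight. Hence $\partial^2=0$.

Our code is the complex $\mathcal P$, with the $\mathbb F$-basis $x^n\sigma$, where $0\le n<L$ and $\sigma$ is a cell.

**Lemma 1.** *The transpose of $\mathcal P$ is isomorphic to $\mathcal P$ by a permutation of the basis.*

*Proof.* Given a cell, delete from $S$ the indices $j(a)$ of the colors that appear in it, and take the complement of the result. Replace each coordinate $t$ by $T-t$. This involution maps squares to squares and degree $i$ to degree $4-i$.

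It exchanges the parity of each coordinate. A move from $\sigma$ to $\sigma'$ therefore becomes a move from the image of $\sigma'$ to the image of $\sigma$. The color is unchanged, and forward moves remain forward. So the involution transposes the $\Lambda$-matrix of $\partial$. The reflection $x\mapsto x^{-1}$ then gives the transpose over $\mathbb F$. ∎

From now on we consider only $X$-type operators.

### C. Bulk and boundary

Every cell can be written as $[S;a,t;b,t']$ with $|S|=3$ and $0\le t,t'\le T$. Place $x^n$ times this cell at the site $(n,\max(t,t'),\min(t,t'))$ of the prism

$$
\{(n,y,z): n\in\mathbb Z_L,\ 0\le z\le y\le T\}.
$$

Each site holds a bounded number of cells. A move changes $(y,z)$ by one step, and $\deg\lambda_a\le2$. The code is therefore local and has $\Theta(L^3)$ qubits.

In the interior $0<z<y<T$ the cells are $[S;a,y;b,z]$. They form $4\cdot6\cdot4=96$ decoupled *sheets*, labeled by $(S,a,b)$. Take a unit cell of two steps in each of $y$ and $z$, and let $y,z$ also denote the corresponding translations. With $R=\mathbb F[x^{\pm1},y^{\pm1},z^{\pm1}]$, a sheet is the complex

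$$
R\xrightarrow{\ c\,\mapsto\,(fc,\,gc)\ }R^2\xrightarrow{\ (e',e'')\,\mapsto\, ge'+fe''\ }R,
\qquad f=1+\lambda_ay,\quad g=1+\lambda_bz .\tag{4}
$$

Let $\mathcal B$ be the direct sum of the 96 sheets on the infinite lattice. The generators of $\mathcal P$ agree with those of $\mathcal B$ except within a bounded distance of the faces $z=0$, $y=T$ and $y=z$. Along each face they are periodic and independent of $L$.

The periodicity in the first coordinate is a convenience. Folding that circle in half gives a prism in $\mathbb Z^3$ with five faces, whose bulk is $\mathcal B$ together with its mirror image.

## III. Logical string segments in the bulk

We recall the definition of Ref. [1]. A *logical string segment* of width $w$ is a finite Pauli operator together with two cubes of side $w$, the anchors, such that every violated generator touches an anchor. Its length is the distance between the anchors. It is trivial if, after multiplication by finitely many generators, its support no longer connects the anchors. A code is free of string logical operators if nontrivial segments of width $w$ have length at most some finite $\phi(w)$.

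**Theorem 1.** *The code $\mathcal B$ is free of string logical operators, with $\phi(w)=O(w)$. Every finite logical operator of $\mathcal B$ is a stabilizer.*

The mechanism is the multiplicative independence of $x$, $\lambda_a$ and $\lambda_b$, as in Refs. [7, 17]. We include the short proof.

*Proof.* It suffices to treat one sheet. Spatial inversion exchanges its $X$- and $Z$-sectors, so we treat the $X$-sector. The polynomial $f$ is irreducible and does not divide $g$. Since $R$ has unique factorization, every finite cycle of (4) is a boundary. This is the second assertion.

Let $e$ be a segment with $\partial e=\sigma_1+\sigma_2$, where $\sigma_i$ lies in a cube of side $W=w+O(1)$ around the $i$-th anchor. We have $y^{n-1}\equiv\lambda_ay^n$ modulo $f$, and $z^{n-1}\equiv\lambda_bz^n$ modulo $g$. These relations push $\sigma_i$ onto the line through the edge of its cube with largest $y$ and $z$:

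$$
\sigma_i=\partial e_i+h_i(x)\,x^{\alpha_i}y^{\beta_i}z^{\beta'_i}.
$$

Here $(\alpha_i,\beta_i,\beta_i')$ is a corner of the cube, $h_i$ is a polynomial of degree at most $5W$, and $e_i$ lies within distance $O(w)$ of the anchor.

The substitution $y=1/\lambda_a$, $z=1/\lambda_b$ annihilates $f$ and $g$. Hence, in $\mathbb F(x)$,

$$
h_1x^{\alpha_1}\lambda_a^{-\beta_1}\lambda_b^{-\beta'_1}=h_2x^{\alpha_2}\lambda_a^{-\beta_2}\lambda_b^{-\beta'_2}.
$$

Suppose both sides are nonzero. Compare their orders of vanishing at the three distinct roots of $x$, $\lambda_a$ and $\lambda_b$. The two corners then differ by at most $5W$ in each coordinate.

For a longer segment, therefore, $h_1=h_2=0$. Then $e+e_1+e_2$ is a finite cycle, and so a stabilizer. The equivalent operator $e_1+e_2$ is disconnected once the length exceeds a constant times $w$. ∎

**Remark 1.** On the periodic lattice $\mathbb Z_L^3$, the code $\mathcal B$ has barrier $O(\log L)$, by the recursion of Ref. [4]. Since $L$ is a power of two, the ring of the torus is $\mathbb F[s,f,g]/(s^L,f^L,g^L)$. So $(0,f^{L-1})$ is a cycle of (4), and it is not a boundary because $g$ does not divide $f^{L-1}$.

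Each $f^{2^i}$ has three terms. Thus $f^{2^{i+1}-1}$ is a sum of three scalar multiples of translates of $f^{2^i-1}$, each of which has bounded syndrome. Applying them one after another raises the barrier by $O(1)$ at each doubling.

## IV. Number of encoded qubits and logical operators

**Theorem 2.** *The code $\mathcal P$ encodes $k=24q_0$ qubits.*

We prove this by mapping $\mathcal P$ to a small complex over $\Lambda$. The same map will be used for the barrier and the distance.

For $\pi_0,\dots,\pi_3\in\Lambda$, the Koszul complex $K(\pi)$ is the exterior algebra over $\Lambda$ on $\omega_0,\dots,\omega_3$. Its differential is the derivation with $\partial\omega_j=\pi_j$. We write $\omega_S=\prod_{j\in S}\omega_j$. There are no signs in characteristic two.

### A. Removing the subdivision

Put

$$
u_a=\lambda_a^{\ell},\qquad \pi_j=u_{(j,1)}+u_{(j,2)}=\gamma_j^{\ell}+\gamma_j^{2\ell}.
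$$

Rescale each cell by $\prod_a\lambda_a^{\lceil t_a/2\rceil}\in\Gamma$, where the $t_a$ are its coordinates strictly between $0$ and $T$. In the rescaled basis every move has weight $1$, except that a move from $T-1$ to $T$ in color $a$ has weight $u_a$.

For the rest of the paper brackets denote rescaled cells, and $e[\sigma]\in\Lambda$ is the coefficient of $\sigma$ in $e$. The count $|e|$ still refers to the original basis.

Define a $\Lambda$-linear map $p:\mathcal P\to K(\pi)$. It vanishes on every cell with a positive even coordinate. For odd $t,t'$ we set

$$
p[S]=\omega_S,\qquad p[S;a,t]=u_a\,\omega_{S\setminus j(a)},\qquad p[S;a,t;b,t']=u_au_b\,\omega_{S\setminus\{j(a),j(b)\}} .
$$

**Lemma 2.** *The map $p$ is a chain map and induces an isomorphism on $H_2$.*

*Proof.* If a cell has a positive even coordinate, the two moves of that coordinate have equal images under $p$. Every other move keeps that coordinate and has image zero. If a cell has no positive even coordinate, each move starts a new color $b$ and contributes a factor $u_b$. The two colors with index $j$ together give $\pi_j$. Hence $p\partial=\partial p$.

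Let $\iota(\omega_S)$ be the sum of the cells with label $S$ whose coordinates are all even and less than $T$, including $[S]$. In $\partial\iota(\omega_S)$, a cell with an odd coordinate $t<T$ arises twice, from $t-1$ and from $t+1$. Only the moves to $T$ survive, and they give $\sum_au_a\iota(\omega_{S\setminus j(a)})$. So $\iota$ is a chain map, and $p\iota$ is the identity.

It remains to show that every cycle $e\in\mathcal P_2$ is homologous to one in the image of $\iota$. Fix an order on the colors.

1. For $|S|=3$ and $t=2,4,\dots,T-1$ in turn, add a multiple of $\partial[S;a,t]$ to remove $[S;a,t-1]$. Now $e$ contains no edge cell with $|S|=3$.
2. For $a<b$, even $t'>0$, and $t=2,4,\dots,T-1$ in turn, add a multiple of $\partial[S;a,t;b,t']$ to remove $[S;a,t-1;b,t']$. This does not restore any cell already removed.
3. For $a<b$, even $t$ and odd $t'$, the coefficient of $[S;a,t-1;b,t']$ in $\partial e$ is now $e[S;a,t-2;b,t']+e[S;a,t;b,t']$. It vanishes, and for $t=2$ the first summand is zero by step 1. By induction on $t$, no square cell remains in $e$.
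4. For $|S|=2$ and even $t$, the coefficient of $[S;b,t-1]$ in $\partial e$ gives $e[S;b,t]=e[S;b,t-2]$.

Thus $e=\iota(p(e))$. ∎

### B. Four windows of digits

The choice of $\ell$ enters here. Let

$$
s_i=s^{q_i}=x^{q_i}+1\quad(0\le i\le3),\qquad K=K(s_0,s_1,s_2,s_3).
$$

A *term* of $K$ is an element $c\,w\,\omega_S$ with $c\in\mathbb F$ and $w\in\Gamma$. Let $\|v\|$ be the least number of terms whose sum is $v$.

**Lemma 3.** *There is an isomorphism of complexes $G:K(\pi)\to K$ that maps each $w\,\omega_S$, $w\in\Gamma$, to a sum of $O(1)$ terms. Consequently $\Psi=Gp$ induces an isomorphism on $H_2$, and*

$$
\|\Psi(v)\|\le C|v|\tag{5}
$$

*for all $v\in\mathcal P$, with an absolute constant $C$.*

*Proof.* By (2), $q_i\equiv2^i\pmod{15}$. Hence $\gamma_j^{q_i}=1+\theta_j^{2^i}s_i$ for $0\le i\le 3$. Since $\gamma_j^L=1$,

$$
\gamma_j^{\ell}=\prod_{i=0}^3\big(1+\theta_j^{2^i}s_i\big).
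$$

So $\pi_j$ is a fixed polynomial in $s_0,\dots,s_3$, with no constant term and with linear part $\sum_i\theta_j^{2^i}s_i$. Write $\pi_j=\sum_iG_{ji}s_i$, where $G_{ji}$ is a fixed polynomial in $s_0,\dots,s_3$ with constant term $\theta_j^{2^i}$.

The Moore matrix $(\theta_j^{2^i})$ is invertible because the $\theta_j$ are independent over $\mathbb F_2$. As $\Lambda$ is local, $(G_{ji})$ is invertible over $\Lambda$. The algebra map $\omega_j\mapsto\sum_iG_{ji}\omega_i$ is the required isomorphism. Each $G_{ji}$ is a combination of $O(1)$ powers of $x$, which gives the bound on terms.

Finally, $p$ maps each basis vector of $\mathcal P$ to zero or to some $w\,\omega_S$ with $w\in\Gamma$. This proves (5). ∎

In the basis $x^n\omega_S$, the complex $K$ describes $q_0$ copies of a 4D toric code on a twisted torus. The four directions are the shifts by $q_0,\dots,q_3$, so each direction occupies one window of digits of $n$.

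This does not yet bound the barrier. A single defect in the bulk maps to a general element of $\Gamma$, which can have of order $L$ nonzero coefficients. We deal with this in Sec. V.

### C. A basis of logical operators

For $0\le i\le3$ put

$$
N_i=s_i^{M-1},\qquad \eta_i=N_i\omega_i+\omega_{i+1},
$$

with $\omega_4=0$. Each $\eta_i$ is a cycle of $K$, because $s_i^M=s_{i+1}$ for $i\le2$ and $s_3^M=0$.

**Lemma 4.** *The classes of $s^\nu\eta_i\eta_j$, with $0\le\nu<q_0$ and $i<j$, form an $\mathbb F$-basis of $H_2(K)$.*

*Proof.* The elements $\omega_0,\eta_0,\eta_1,\eta_2$ form a $\Lambda$-basis of $K_1$, and only $\omega_0$ has nonzero boundary. So the homology of $K$ is the homology of $\Lambda\omega_0\to\Lambda$, tensored over $\mathbb F$ with the exterior algebra on $\eta_0,\eta_1,\eta_2$. The first factor has basis $s^\nu$ and $s^{\nu+L-q_0}\omega_0$, for $\nu<q_0$. Moreover,

$$
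\eta_3=N_3(\eta_2+N_2\eta_1+N_2N_1\eta_0)+s^{L-q_0}\omega_0 .
$$

The first summand is a boundary, since $s_0$ divides $N_3$ and $s_0\eta_i=\partial(\omega_0\eta_i)$. Hence $\eta_3$ is homologous to $s^{L-q_0}\omega_0$, and the claim follows. ∎

Thus $H_2(\mathcal P)$ has dimension $6q_0$ over $\mathbb F$, which proves Theorem 2.

We also need a way to detect nontrivial classes. Let $\operatorname{tr}:\Lambda\to\mathbb F$ extract the coefficient of $x^{L-1}$. For $v\in K_i$ and $v'\in K_{4-i}$, let $(v,v')$ be $\operatorname{tr}$ of the coefficient of $\omega_0\omega_1\omega_2\omega_3$ in $vv'$. This pairing is nondegenerate.

If $v$ and $v'$ have degrees adding to five, then $vv'=0$, and so $(\partial v,v')=(v,\partial v')$. The pairing therefore induces a nondegenerate pairing on $H_2(K)$. In particular, every nontrivial cycle in $K_2$ pairs nontrivially with some $s^\nu\eta_i\eta_j$.

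## V. Energy barrier

In this section we prove

**Theorem 3.** *As $m\to\infty$, the energy barrier of $\mathcal P$ is $\Omega(M^{1/800})$.*

We will detect a logical operator with a random test operator that is unlikely to notice any given qubit. Two such tests will differ by a product of generators that is unlikely to include any given generator.

### A. Gaps in the digits

A *window-$i$ factor* is a polynomial in $x^{q_i}$ whose degree in $x$ is less than $5q_{i+1}$. Examples are $1$, $N_i$, and the random polynomial

$$
\rho_i=\prod_{j=0}^4\gamma_j^{\,q_iR_j},\qquad R_0,\dots,R_4\ \text{independent and uniform in }\{0,\dots,M-1\}.
$$

Note that $\rho_i$ equals $1$ at $x=1$. If $\rho_i'$ is another polynomial of this form, then $(\rho_i+\rho_i')/s_i$ is therefore also a window-$i$ factor. Put

$$
\delta=(M/2)^{-1/800}.
$$

**Lemma 5.** *Fix $i$, an integer $0\le\nu<q_0$, an element $w\in\Gamma$, and a window-$i'$ factor $A_{i'}$ for each $i'\ne i$. Then*

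$$
\Pr\Big[\operatorname{tr}\Big(\rho_i\,w\,s^\nu\prod_{i'\ne i}A_{i'}\Big)\ne0\Big]\le\delta .
$$

*Proof.* We work in $\mathbb F[x]$. The product $A=s^\nu\prod_{i'<i}A_{i'}$ has degree less than $q_0+5(q_1+\dots+q_i)\le6q_i$. The factors with $i'>i$ are polynomials in $x^{q_{i+1}}$.

Write $w=\prod_j\gamma_j^{w_j}$ with $w_j\ge0$, and put $E_j=w_j+q_iR_j$. The residues $\lfloor E_j/q_i\rfloor\bmod M$ are independent and uniform. Since $256^m$ divides $M$, the digits

$$
d_{j,\mu}=\big\lfloor E_j/(256^{\mu}q_i)\big\rfloor\bmod256,\qquad 0\le j\le4,\quad 0\le\mu<m,
$$

are independent and uniform as well.

Suppose that $\sum_jd_{j,\mu}\le244$ for some $\mu$. Put $n=256^\mu q_i$ and $N=256n$. Then $N$ is a power of two that divides $q_{i+1}$, and each $\gamma_j^N$ is a polynomial in $x^N$. The argument of $\operatorname{tr}$ thus has the form $U(x)V(x^N)$, where

$$
U=A\prod_j\gamma_j^{E_j\bmod N},\qquad \deg U<6n+\sum_j(d_{j,\mu}+1)n\le255n .
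$$

Hence $\deg U\le N-2$, and no exponent of $U(x)V(x^N)$ is congruent to $-1$ modulo $N$. Reduction modulo $x^L+1$ preserves exponents modulo $N$. So the coefficient of $x^{L-1}$ is zero.

For each $\mu$, the condition on the digits holds with probability

$$
\binom{249}{5}\Big/256^5=\frac{7660690674}{2^{40}}>\frac1{144}.
$$

It fails for all $m$ values of $\mu$ with probability at most $e^{-m/144}$. This is at most $\delta$, because $144\ln256<800$. ∎

### B. Random test operators

Fix one of the cycles $\zeta=s^\nu\eta_{i_1}\eta_{i_2}$ of Lemma 4, and let $i_3,i_4$ be the other two indices. Each nonzero coefficient of $\zeta$ in the basis $\omega_S$ is $s^\nu$ times one of $1$, $N_{i_1}$, $N_{i_2}$, $N_{i_1}N_{i_2}$. The windows $i_3$ and $i_4$ are unused, and we fill them at random.

Let $\rho=\rho_{i_3}\rho_{i_4}$, with independent factors. For $v\in K_2$ define

$$
P(v)=\Pr\big[(\rho\zeta,v)\ne0\big].
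$$

**Lemma 6.** *For all $v,v'\in K_2$:*

*(a) $|P(v+v')-P(v)|\le P(v')\le\delta\|v'\|$.*

*(b) If $v$ is a cycle and $(\zeta,v)\ne0$, then $P(v)=1$.*

*(c) $P(v)\,(1-P(v))\le\delta\|\partial v\|$.*

*Proof.* The first inequality in (a) follows from linearity of the pairing. A single term of $v'$ pairs with a single coefficient of $\rho\zeta$. Condition on $\rho_{i_4}$ and apply Lemma 5 to $\rho_{i_3}$. The term contributes with probability at most $\delta$, and a union bound gives (a).

Let $\rho'=\rho'_{i_3}\rho'_{i_4}$ be a second choice, and put

$$
h_1=\frac{\rho_{i_3}+\rho'_{i_3}}{s_{i_3}}\,\rho_{i_4}\,\omega_{i_3}\zeta,\qquad
h_2=\rho'_{i_3}\,\frac{\rho_{i_4}+\rho'_{i_4}}{s_{i_4}}\,\omega_{i_4}\zeta .
$$

Since $\partial(\omega_i\zeta)=s_i\zeta$, we have $\partial(h_1+h_2)=(\rho+\rho')\zeta$. Therefore

$$
(\rho\zeta,v)+(\rho'\zeta,v)=(h_1+h_2,\partial v).\tag{6}
$$

Taking $\rho'=1$ proves (b).

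For (c), take $\rho'$ to be an independent copy of $\rho$. The left side of (6) is nonzero whenever exactly one of its summands is nonzero. This has probability $2P(v)(1-P(v))$.

On the right side, consider one term of $\partial v$. Given $\rho_{i_3}$ and $\rho'_{i_3}$, Lemma 5 applied to $\rho_{i_4}$ shows that the term pairs nontrivially with $h_1$ with probability at most $\delta$. Given $\rho_{i_4}$ and $\rho'_{i_4}$, Lemma 5 applied to $\rho'_{i_3}$ gives the same bound for $h_2$. So the right side is nonzero with probability at most $2\delta\|\partial v\|$. ∎

The proof of (c) is where four windows are needed. The cycle $\zeta$ uses two of them and the filling uses a third. The fourth keeps the filling sparse.

### C. Proof of Theorem 3

Let $0=e_0,e_1,\dots,e_J$ be $X$-type operators such that consecutive ones differ on at most one qubit and $e_J$ is a nontrivial logical operator. Put $v_n=\Psi(e_n)$.

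By Lemma 3, $v_J$ is a nontrivial cycle. Choose $\zeta$ with $(\zeta,v_J)\ne0$. Then $P(v_0)=0$, and $P(v_J)=1$ by Lemma 6(b).

By (5) and Lemma 6(a), each step changes $P$ by at most $C\delta$. For large $m$ this is at most $1/3$, so $1/3\le P(v_n)\le2/3$ for some $n$. Lemma 6(c) and (5) then give

$$
\frac29\le\delta\,\|\Psi(\partial e_n)\|\le C\delta\,|\partial e_n| .
$$

The energy of $e_n$ is thus at least $2/(9C\delta)$. By Lemma 1 the same holds for $Z$-type operators. ∎

## VI. Superlinear code distance

**Theorem 4.** *The distance of $\mathcal P$ is $\Omega(LM^{1/800})$.*

Parts (a) and (b) of Lemma 6 show that every nontrivial cycle $v\in K_2$ has $\|v\|\ge1/\delta$. We will read such a cycle from each of $\ell-1$ disjoint sets of qubits.

*Proof.* Let $e\in\mathcal P_2$ be a nontrivial cycle, and let $\tau$ be even with $0<\tau<T$. Let $|e|_\tau$ count the nonzero coordinates of $e$ on cells that have a coordinate equal to $\tau$. A cell of degree two has at most one positive even coordinate, so $|e|\ge\sum_\tau|e|_\tau$.

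In the sums below, $t$ and $t'$ are odd. For $|S|=3$ and $j(b)\in S$ put

$$
F_b(S)=\sum_{t<\tau}e[S;b,t].
$$

Add the coefficients of $[S;a,t;b,t']$ in $\partial e=0$ over all $t,t'<\tau$. The sum telescopes, and for $j(a)\ne j(b)$ it gives

$$
F_a(S)+F_b(S)=\sum_{t<\tau}\big(e[S;a,t;b,\tau]+e[S;a,\tau;b,t]\big).\tag{7}
$$

Next let $|S'|=2$ and $j(b)\in S'$. For $j(a)\notin S'$ write $S_a=S'\cup\{j(a)\}$. The coefficient of $[S';b,t']$ in $\partial e$ is

$$
e[S';b,t'-1]+e[S';b,t'+1]+\sum_au_a\,e[S_a;a,T-1;b,t'].
$$

Add to it $u_a$ times the coefficient of $[S_a;a,t;b,t']$ in $\partial e$, for all such $a$ and all $t<T$. Then sum over $t'<\tau$. The cells with coordinate $T-1$ in color $a$ cancel, and the rest telescopes to

$$
p(e)_{S'}+\sum_{j\notin S'}\pi_jF_b(S'\cup\{j\})=e[S';b,\tau]+\sum_au_a\sum_{t<T}e[S_a;a,t;b,\tau].\tag{8}
$$

Here $p(e)_{S'}=e[S']+\sum_au_a\sum_{t<T}e[S_a;a,t]$ is the coefficient of $\omega_{S'}$ in $p(e)$.

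Choose a reference color $b(S)$ with index in $S$ for each $S$ of size three. Put $F=\sum_SF_{b(S)}(S)\,\omega_S\in K(\pi)_3$. We can replace $F_b(S)$ in (8) by $F_{b(S)}(S)$ using (7). One application suffices if $b$ and $b(S)$ have different indices. Otherwise we use two, passing through a color of another index.

The left side of (8) then becomes the coefficient of $\omega_{S'}$ in $p(e)+\partial F$. The right side involves only cells with a coordinate equal to $\tau$, each multiplied by a sum of $O(1)$ elements of $\Gamma$. By Lemma 3,

$$
\|G(p(e)+\partial F)\|=O(|e|_\tau).
$$

The cycle on the left is homologous to $\Psi(e)$, and hence nontrivial. So $|e|_\tau=\Omega(1/\delta)$. Summing over the $\ell-1\ge L$ values of $\tau$ and using Lemma 1 completes the proof. ∎

To obtain (1), take $r=\lceil4m\kappa/(1-\kappa)\rceil$ and let $m\to\infty$. Then $q_0=\Theta(L^\kappa)$ and $M=\Theta(L^{(1-\kappa)/4})$, and Theorems 2–4 give the three estimates. For $r=0$ the code encodes 24 qubits and has barrier $\Omega(L^{1/3200})$.

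## VII. Discussion

We have shown that a translation-invariant stabilizer code without string logical operators can have a power-law energy barrier. The barrier is not a property of the bulk alone: the code $\mathcal B$ has barrier $O(\log L)$ on the torus and $L^{\Omega(1)}$ on the prism. This is consistent with Ref. [6]. Charges can still be separated in the bulk at logarithmic cost, but no low-energy sequence of such processes closes up into a logical operator.

The result is asymptotic. The exponent is small, the unit cell holds 768 qubits, and codes without translation invariance have much larger barriers [9–14]. Most of the loss in the exponent occurs in Lemma 5, which we have not optimized. We proved the absence of string segments only in the bulk, although Theorems 3 and 4 cover all operators, including those that touch the boundary.

We do not claim self-correction at fixed temperature. The bulk has point excitations, and the cubic code is known to thermalize rapidly [21].

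It would be interesting to know the largest barrier exponent that a translation-invariant bulk allows, and whether a single copy of the cubic code has boundary conditions with a power-law barrier.
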